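\documentclass[11pt]{article}
\usepackage{fullpage,booktabs,amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\wt}{wt}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{Simulated Quantum Annealing Is Efficient for Every Symmetric Cost Function with a Polynomial Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When quantum annealing (QA) tunnels through an energy landscape in polynomial time, can its classical imitation do the same? Crosson and Harrow showed that simulated quantum annealing (SQA) can do so for the ``Hamming weight with a spike,'' and Bergamaschi extended their analysis to larger spikes. Both arguments treat the spike as a perturbation of non-interacting qubits.

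We remove the need for such a reference system. For \emph{every} cost function of the Hamming weight, standard SQA samples the output distribution of QA in time polynomial in the number of bits, the range of the cost function and the inverse of the minimum quantum gap. The landscape may have any number of barriers, of any shape. Thus no symmetric cost function with an inverse-polynomial gap gives QA a superpolynomial advantage over SQA. For the spikes considered by Crosson and Harrow we also lower the run time with worldline updates from $\tilde\cO(n^7)$ to $\tilde\cO(n^4)$.

The main tool is a set of canonical paths, built from two applications of the mountain climbing theorem, that shrink one imaginary-time trajectory while growing another. Their congestion is polynomial whatever the shape of the potential.
\end{abstract}

\section{Introduction}

Quantum annealing (QA) minimizes a cost function by following the ground state of a Hamiltonian as a transverse field is turned off~\cite{KN98,FGGS00}. It is efficient when the spectral gap stays inverse polynomial. Simulated quantum annealing (SQA) is the classical algorithm that follows the same Hamiltonians by running a Markov chain on their imaginary-time path integrals. A large quantum gap does not in general make this chain converge quickly~\cite{HF13}, and we would like to know for which problems it does.

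Much of the rigorous evidence that tunneling helps optimization comes from \emph{symmetric} cost functions, which depend on $z\in\{0,1\}^n$ only through the Hamming weight $|z|$. These are easy to minimize if one knows about the symmetry. They are used as tests for general-purpose algorithms that do not. The best known example is the spike,
\begin{equation}\label{eq:spike}
f(k)=\begin{cases}k+n^\alpha & \text{if } |k-n/4|<n^\zeta/2,\\ k&\text{otherwise,}\end{cases}\qquad k=|z|,
\end{equation}
with constants $\alpha>0$ and $\zeta\ge0$. When $\alpha+\zeta<1/2$, classical simulated annealing needs exponential time while QA has a constant gap~\cite{FGG02,Rei04}. Crosson and Harrow~\cite{CH16} showed that SQA takes polynomial time in this regime. They also suggested that the quantum gap should govern the performance of SQA on symmetric barrier problems more generally.

Our main result proves this for all symmetric cost functions. Let $H(s)$, $0\le s\le 1$, be the usual annealing Hamiltonian. Let $\Pi_s$ be the distribution obtained by measuring its ground state, and let $\Delta(s)$ be its gap within the symmetric subspace. This is the gap that controls QA, and it is at least the gap on the full Hilbert space.

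\begin{thm}\label{thm:main}
Let $f:\{0,\dots,n\}\to[0,F]$ be arbitrary, where $F\ge n\ge2$. Let $\gamma,\epsilon\in(0,1/2]$ and $\Delta\in(0,1]$, and suppose that $\Delta(s)\ge\Delta$ for $0\le s\le1-\gamma$. Then SQA for the cost function $f(|z|)$, with either single-site Metropolis updates or heat-bath worldline updates, samples $\Pi_{1-\gamma}$ to within total variation distance $\epsilon$ in time
\[
\poly(n,F,\Delta^{-1},\gamma^{-1},\epsilon^{-1}).
\]
If $\gamma=\epsilon/2n$ and every non-minimal value of $f$ exceeds $\min f$ by at least $1$, then the output is a global minimum with probability at least $1-2\epsilon$.
\end{thm}

The two Markov chains are those of~\cite{CH16} and are recalled in Section~\ref{sec:sqa}. The temperature, Trotter number and schedule depend only on $n,F,\Delta,\gamma,\epsilon$. For barrier problems we verify the gap hypothesis directly, and in the regime of~\cite{CH16} we give a better explicit run time.

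\begin{thm}\label{thm:barrier}
(i) Fix $0<a<1/2$. Let $f=v+b$ take values in $[0,\poly(n)]$, with $v$ convex and $0\le b\le h$. Suppose $b$ vanishes outside an interval $I\subseteq[an,(1-a)n]$ of $w\ge1$ integers, and that $v\ge\min f+an$ on $I$. If
\[
w\log\bigl(1+\sqrt{h/n}\bigr)=\cO(\log n),
\]
then $\Delta(s)\ge(1-s)/\poly(n)$, so the run time in Theorem~\ref{thm:main} is $\poly(n,\gamma^{-1},\epsilon^{-1})$.

(ii) For the spike \eqref{eq:spike} with $\alpha+\zeta<1/2$, SQA finds the minimum with probability $1-o(1)$ using $\tilde\cO(n^2)$ worldline updates, in total time $\tilde\cO(n^4)$.
\end{thm}

Part (i) includes the spike with $\alpha+2\zeta\le1$, and the spike with $\zeta=0$ and any $\alpha$. This covers both cases conjectured in~\cite{CH16}. Table~\ref{tab:compare} summarizes the comparison.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
reference & cost functions & run time of SQA\\
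\midrule
\cite{CH16} & spike, $\alpha+\zeta<1/2$ & $\tilde\cO(n^7)$ worldline, $\tilde\cO(n^{17})$ single-site\\
\cite{Ber20} & spike, $\alpha+2\zeta\le1$ & $\cO(n^{37})$ single-site\\
Theorem~\ref{thm:barrier}(ii) & spike, $\alpha+\zeta<1/2$ & $\tilde\cO(n^4)$ worldline\\
Theorem~\ref{thm:main} & all symmetric functions & $\poly(n,F,\Delta^{-1})$, either update\\
\bottomrule
\end{tabular}
\caption{Run times for finding the minimum. The polynomial in the last row has a large degree.}\label{tab:compare}
\end{table}

\subsection*{Previous Work}

The closest results are those of Crosson and Harrow~\cite{CH16} and Bergamaschi~\cite{Ber20}. Both transfer canonical paths from the chain without the spike, whose worldlines are independent. Our proofs do not rely on either analysis. The quantum gap of the spike has been studied in~\cite{FGG02,Rei04,KC15,BvD16}, and the threshold $\alpha+2\zeta=1$, first predicted by Goldstone, is derived in~\cite{BvD16} from a large-$n$ approximation. Braida, Bermot and Apers~\cite{BBA26} recently extended Reichardt's gap bound to potentials with log-concave ground states, including a quadratic potential with a spike. They remark that SQA can be expected to solve that problem too. Theorem~\ref{thm:main} turns every such gap bound into a run time bound for SQA.

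There is also numerical evidence relating SQA to QA on symmetric problems~\cite{CD14,BvD15,MAL16}. Instanton calculations find the same exponent for Monte Carlo escape rates and quantum tunneling rates, both in mean-field spin models~\cite{Isa16,Jia17} and in continuous space~\cite{She26}. These calculations are semiclassical and do not prove convergence. Rigorous Monte Carlo algorithms are known for other families, such as ferromagnetic transverse Ising models~\cite{Bra15} and spin chains at inverse temperature $\cO(\log n)$~\cite{CH21}. Some restriction on the Hamiltonian is necessary, because of topological obstructions~\cite{HF13} and oracle separations~\cite{GHV21}.

We use several established methods: canonical paths with a complementary encoding~\cite{JS89}, decomposition of a state space into fibers~\cite{MR02}, and weak Poincar\'e inequalities~\cite{RW01}, which were applied to annealing in~\cite{HMRW25}. The mountain climbing theorem is classical (see~\cite{GPY89}). Dyer, Jerrum and M\"uller~\cite{DJM17} and Frieze and Pegden~\cite{FP22} have used it to build canonical paths for other chains. Local dynamics on \emph{uniformly} weighted Motzkin paths was shown to have a polynomial gap in~\cite{BCMNS12}. Here we need arbitrary height-dependent weights.

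\subsection*{Proof Outline}

An SQA configuration is a cyclic sequence of $L$ bit strings. When $L$ is large, consecutive strings typically differ in at most one bit. Their Hamming weights then form a \emph{loop}, by which we mean a closed walk $W=(W_0,\dots,W_L=W_0)$ on the \emph{levels} $\{0,\dots,n\}$ with steps in $\{-1,0,1\}$. We call $W$ the \emph{profile} of the configuration. We analyze the profile and the configurations with a given profile separately.

For positive weights $\nu$ on the vertices of a graph, write
\begin{equation}\label{eq:D}
\cD_\nu(g):=\sum_{\text{edges }\{x,y\}}\min\{\nu(x),\nu(y)\}\,\bigl(g(x)-g(y)\bigr)^2 .
\end{equation}
Up to normalization this is the Dirichlet form of the Metropolis chain. Let $\cL$ be the set of loops of length $L$, with two loops adjacent if they differ by $\pm1$ at a single time in $\mathbb Z_L$. A step of size $0$ is called \emph{flat}. The first ingredient says that there is no bottleneck between loops that share a level.

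\begin{thm}[Loops through a common level]\label{thm:loops}
Let $B$ be a symmetric tridiagonal matrix with $\|B\|=1$, whose entries on the three central diagonals are at least $b_{\min}>0$. Let $L\ge4$ be even, and let $\mu$ be the distribution on $\cL$ with $\mu(W)\propto\prod_{t=1}^LB(W_{t-1},W_t)$. Let $\cL_k$ be the set of loops that visit level $k$ and have a flat step. Then for every $k$ and every $G:\cL\to[0,1]$,
\[
\Var_\mu(G)\le(L/b_{\min})^{\cO(1)}\,\cD_\mu(G)+\mu(\cL\setminus\cL_k).
\]
\end{thm}

To move from a loop $U$ to a loop $V$ we contract $U$ to a point while growing $V$ from that point. One use of mountain climbing ensures that the missing part of each loop always consists of at most two closed walks. A second use keeps the total length equal to $L$. Closed walks of length $\ell$ at level $j$ have total weight $B^\ell(j,j)\le1$, so summing over the missing parts costs only a polynomial factor.

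The second ingredient concerns which qubit makes each jump of the profile. Let $\pi$ be the SQA distribution on $\Omega=\{0,1\}^{n\times L}$, with configurations adjacent if they differ in one bit. Let $\Omega_W$ be the set of configurations with profile $W$ in which consecutive strings differ in at most one bit, and let $\Var_W$ be the variance under $\pi$ conditioned on $\Omega_W$.

\begin{thm}[Worldlines with a given profile]\label{thm:fibers}
Assume the conditions \eqref{eq:mild} on the SQA parameters. Let $\eta$ be the probability under $\pi$ that some qubit never flips during one of the two halves of the imaginary-time circle. Then for every $g:\Omega\to[0,1]$,
\[
\Phi(g):=\sum_{W\in\cL}\pi(\Omega_W)\Var_W(g)\le L^{\cO(1)}\,\cD_\pi(g)+\eta .
\]
\end{thm}

Neither theorem mentions the quantum gap. We use the gap to show that at low temperature a single level is visited by almost every profile, and that the output is close to $\Pi_s$. The two theorems then give a Poincar\'e inequality for SQA with a small additive error. This is enough for convergence from the warm starts that the annealing schedule provides.

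\subsection*{Discussion}

Theorem~\ref{thm:main} is a statement about polynomial time. Its exponent is an absolute constant, but a large one, and we have not tried to optimize it. In particular we do not improve the single-site exponents in Table~\ref{tab:compare}, and we do not rule out polynomial speedups of QA over SQA. We also make no claim about mixing from an arbitrary starting configuration, or about diabatic evolutions that succeed despite a small gap~\cite{MAL16}.

The proof identifies a reason why the obstructions of~\cite{HF13} are absent for symmetric problems: on a line, a loop can be contracted gradually by cutting out a bounded number of closed pieces. A cost function of the Hamming weights of two blocks of qubits has profiles in the plane, where they can wind around a barrier. It would be interesting to find a condition, beyond the gap, under which SQA remains efficient there.

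\subsection*{Overview of remaining sections}

Section~\ref{sec:background} defines the two algorithms. Section~\ref{sec:paths} proves Theorems~\ref{thm:loops} and~\ref{thm:fibers}, and uses no quantum mechanics. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:barrier} proves Theorem~\ref{thm:barrier}.

\section{Background}\label{sec:background}

\subsection{Quantum annealing}

Write $\Gamma:=1-s$. The annealing Hamiltonian is
\[
H(s)=-\Gamma\sum_{j=1}^n\sigma^x_j+s\sum_{z\in\{0,1\}^n}f(|z|)\,|z\rangle\langle z| .
\]
For $s<1$ its ground state is unique and positive by the Perron--Frobenius theorem, so it is invariant under permutations of the qubits. On the symmetric subspace, in the basis labeled by Hamming weight, $H(s)$ is the symmetric tridiagonal matrix
\begin{equation}\label{eq:Hsym}
H_{\rm sym}(k,k)=sf(k),\qquad H_{\rm sym}(k,k+1)=-\Gamma c_k,\qquad c_k:=\sqrt{(k+1)(n-k)} .
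\end{equation}
We write $\psi$ for its positive unit ground state, $E$ for the ground energy and $\Delta(s)$ for its gap.

A minimizing basis state shows that $E\le s\min f$, while $E\ge-\Gamma n+s\,\bbE_{\Pi_s}f$. Hence
\begin{equation}\label{eq:final}
\bbE_{\Pi_{1-\gamma}}f-\min f\le2\gamma n\qquad(\gamma\le1/2).
\end{equation}
By Markov's inequality, the last sentence of Theorem~\ref{thm:main} follows from the rest of it.

\subsection{Simulated quantum annealing}\label{sec:sqa}

Fix an inverse temperature $\beta$ and a Trotter number $L$, and put $\tau:=\beta/L$ and $\theta:=\tanh(\tau\Gamma)$. A configuration $x\in\Omega=\{0,1\}^{n\times L}$ has \emph{slices} $x_t\in\{0,1\}^n$ for $t\in\mathbb Z_L$, and \emph{worldlines} $(x_{j,t})_{t\in\mathbb Z_L}$ for $1\le j\le n$. \emph{Step} $t$ joins slices $t-1$ and $t$, and worldline $j$ \emph{flips} at that step if $x_{j,t-1}\ne x_{j,t}$. Let $N(x)$ be the total number of flips. The Suzuki--Trotter expansion of $\tr e^{-\beta H(s)}$ leads to the distribution
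\begin{equation}\label{eq:pi}
\pi(x)=\pi_s(x):=\frac1Z\,\theta^{N(x)}\prod_{t\in\mathbb Z_L}e^{-\tau sf(|x_t|)} .
\end{equation}
Here $Z=\tr T^L$, where $T=D^{1/2}K_\theta D^{1/2}$, the matrix $D$ is diagonal with entries $e^{-\tau sf(|z|)}$, and $K_\theta=(\mathbb I+\theta\sigma^x)^{\otimes n}$.

A \textbf{single-site Metropolis update} moves from $x$ to each adjacent $x'$ with probability $\frac1{2nL}\min\{1,\pi(x')/\pi(x)\}$, and otherwise stays at $x$. A \textbf{heat-bath worldline update} picks a uniformly random worldline and resamples it from $\pi$ given the others. Using $2\times2$ transfer matrices, this takes $\cO(L)$ arithmetic operations and evaluations of the cost function, which are our units of time.

SQA starts from an exact sample of $\pi_0$, whose worldlines are independent Ising rings. It then runs one of the two chains for $\pi_{s_1},\dots,\pi_{s_m}$ in turn and outputs the slice $x_0$. We use the schedule
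\begin{equation}\label{eq:schedule}
1-s_i=\gamma^{i/m}\quad(0\le i\le m),\qquad m:=\lceil3\beta F\ln(1/\gamma)\rceil .
\end{equation}

Both transition matrices $P$ are reversible and positive semidefinite, since the first is lazy and the second is an average of projections. Their Dirichlet forms $\cE(g):=\langle g,(\mathbb I-P)g\rangle_\pi$ satisfy
\begin{equation}\label{eq:dirichlet}
\cE(g)\ge\frac{\cD_\pi(g)}{2nL}.
\end{equation}
For Metropolis updates this is an equality. For worldline updates, $\cE(g)$ is the average over $j$ of the expected variance of $g$ given all worldlines except $j$. Conditioning further, on all bits except $x_{j,t}$, can only lower this quantity. The result is the sum of $\frac{\pi(x)\pi(y)}{\pi(x)+\pi(y)}(g(x)-g(y))^2$ over the edges in direction $(j,t)$. Each coefficient is at least $\frac12\min\{\pi(x),\pi(y)\}$, and averaging over $j$ and $t$ gives \eqref{eq:dirichlet}.

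Finally, let $\Omega_1=\bigcup_{W\in\cL}\Omega_W$ be the set of configurations with at most one flip per step. By \eqref{eq:pi}, $\pi$ is constant on each $\Omega_W$.

\section{Canonical paths for loops and worldlines}\label{sec:paths}

\subsection{Markov chains and weak Poincar\'e inequalities}

We begin with two standard facts, in the forms we need. The first is the canonical path bound, with congestion measured at vertices.

\begin{lemma}\label{lem:paths}
Suppose that on an event $\cG$ we have a random path from $X$ to $Y$ with at most $\ell$ edges, in a graph with vertex weights $\nu$. Suppose $\bbE[1_\cG\cdot\#\{\text{visits to }y\}]\le\rho\,\nu(y)$ for every vertex $y$. Then
\[
\bbE\bigl[1_\cG\,(g(X)-g(Y))^2\bigr]\le2\ell\rho\,\cD_\nu(g).
\]
\end{lemma}
\begin{proof}
By Cauchy--Schwarz, $(g(X)-g(Y))^2$ is at most $\ell$ times the sum of the squared increments along the path. A visit to a vertex accounts for at most two traversals of edges at that vertex. So the edge $\{x,y\}$ is traversed at most $2\rho\min\{\nu(x),\nu(y)\}$ times in expectation.
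\end{proof}

A chain satisfies a \emph{$(\rho,\delta)$ weak Poincar\'e inequality}, where $\rho\ge1$ and $0<\delta<1$, if
\[
\Var_\pi(g)\le\rho\,\cE(g)+\delta\qquad\text{for all }g:\Omega\to[0,1].
\]
This implies convergence from a warm start~\cite{RW01,HMRW25}. It will be important that $\delta$ need not be small compared with $1/\rho$.

\begin{lemma}\label{lem:warm}
Let $P$ be reversible and positive semidefinite, and satisfy a $(\rho,\delta)$ weak Poincar\'e inequality. Let $\nu$ be a distribution with $\nu\{x:\nu(x)>e\pi(x)\}\le\delta$. Then $\|\nu P^t-\pi\|_1=\cO(\sqrt\delta)$ for $t\ge\rho\ln(1/\delta)$.
\end{lemma}
\begin{proof}
Since $P^2\preceq P$, we have $\Var_\pi(Pg)\le\Var_\pi(g)-\cE(g)$. For $g$ with values in $[0,1]$ this gives $\Var_\pi(Pg)-\delta\le(1-1/\rho)(\Var_\pi(g)-\delta)$. As $Pg$ again has values in $[0,1]$, iterating gives $\Var_\pi(P^tg)\le2\delta$.

Let $r=\nu/\pi$ and $r'=\min\{r,e\}$, so that $\bbE_\pi|r-r'|\le\delta$. By reversibility, $\nu P^t$ has density $P^tr$ with respect to $\pi$. Therefore
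\[
\|\nu P^t-\pi\|_1=\bbE_\pi|P^tr-1|\le2\delta+\Var_\pi(P^tr')^{1/2}\le2\delta+e\sqrt{2\delta}.\qedhere
\]
\end{proof}

\subsection{Mountain-climbing paths}\label{sec:loops}

In this section we prove Theorem~\ref{thm:loops}. We use the following discrete form of the mountain climbing theorem.

\begin{lemma}\label{lem:climb}
Let $u_0,\dots,u_p$ and $v_0,\dots,v_q$ be integer sequences with steps in $\{-1,0,1\}$. Suppose that $u_0=v_0$, that $u_p=v_q$, and that all terms lie between these two values. Then there is a sequence of distinct pairs $(i,j)$ from $(0,0)$ to $(p,q)$, with $u_i=v_j$ throughout, in which each index changes by at most one at a time.
\end{lemma}
\begin{proof}
Assume $u_0\le u_p$, negating both sequences if necessary. Consider $u_i-v_j$ on the grid $\{0,\dots,p\}\times\{0,\dots,q\}$. It vanishes at the corners $(0,0)$ and $(p,q)$, which divide the boundary into two arcs. It is nonpositive on the arc where $i=0$ or $j=q$, and nonnegative on the other arc. By planar duality for the square grid, either the two corners are joined by a path of zeros with diagonal moves allowed, or the two arcs are joined by a nearest-neighbor path of nonzero values. Along a path of the second kind the value would pass from negative to positive in steps of size at most one without vanishing, which is impossible.
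\end{proof}

We regard a closed walk of any length as a starting level together with a word in $\{+,0,-\}$. Its weight $\wt(U)$ is the product of the entries of $B$ along it. Thus $\mu=\wt/Z_B$ on $\cL$, where $Z_B=\tr B^L\ge1$ because $L$ is even.

An \emph{edit} inserts or deletes a flat step, or replaces $00$ by $+-$ or $-+$, or does the reverse. An edit changes the weight by a factor between $b_{\min}^2$ and $b_{\min}^{-2}$, and a walk of length $\cO(L)$ admits $\cO(L)$ edits.

A \emph{reduction} of $U$ is a walk obtained by deleting at most two closed subwalks from $U$. For any closed walk $U'$,
\begin{equation}\label{eq:reinsert}
\sum_{U\in\cL:\ U'\text{ is a reduction of }U}\wt(U)\le(L+1)^4\,\wt(U').
\end{equation}
Indeed, there are at most $(L+1)^4$ choices for the positions and lengths of the deleted pieces. Once these are fixed, the sum over a piece of length $\ell$ based at level $j$ contributes a factor $B^\ell(j,j)\le\|B\|^\ell=1$.

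\begin{lemma}[Contraction]\label{lem:contract}
Let $U\in\cL$ start at level $k$. There is a sequence $U=U^0,U^1,\dots,U^p$ of closed walks starting at $k$, with $p=\cO(L^2)$ and $U^p$ empty, such that consecutive walks differ by at most one edit. Each $U^i$ has length at most $L$ and is within three edits of a reduction of $U$.
\end{lemma}
\begin{proof}
Cut $U$ into excursions at its visits to $k$, counting a flat step at $k$ as an excursion. We remove the excursions one at a time, starting from the last.

Let $(e_0,\dots,e_\ell)$ be the current excursion. It stays on one side of $k$. Let $t^*$ be a time at which it is farthest from $k$, and apply Lemma~\ref{lem:climb} to $u_i=e_i$ for $i\le t^*$ and $v_j=e_{\ell-j}$ for $j\le\ell-t^*$. To a pair $(i,j)$ with $u_i=v_j$ associate the walk made of the first $i$ and the last $j$ steps of the excursion. Read backwards, the sequence of pairs leads from the whole excursion to the empty walk in $\cO(\ell^2)$ moves, which are of three kinds.
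\begin{itemize}
\item If only one index changes, a flat step is inserted or deleted.
\item If the indices move in opposite directions, a step passes from one part to the other and the walk is unchanged.
\item If they move in the same direction, one of $00$, $+-$, $-+$ is inserted or deleted. This takes at most three edits, through walks whose lengths lie between the old and new lengths.
\end{itemize}
At each pair, the full walk is $U$ with two closed subwalks deleted, namely the middle of the current excursion and the union of all later excursions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loops}]
We construct a path in $\cL$ between any $U,V\in\cL_k$, and then bound the congestion.

First we rotate $U$ in time until it starts at $k$. Suppose step $t$ is flat. Replace $U_t$ by $U_{t+1}$, then $U_{t+1}$ by $U_{t+2}$, and so on, for $L-1$ replacements. This carries the flat step around the circle and rotates the loop by one unit. Each replacement either does nothing or moves to an adjacent loop. Fewer than $L$ unit rotations give a loop $\bar U$ that starts at $k$. We obtain $\bar V$ from $V$ in the same way.

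Next we join $\bar U$ to $\bar V$. Let $U^0,\dots,U^p$ be the contraction of $\bar U$. Let $V^0,\dots,V^q$ be the contraction of $\bar V$ in reverse order, so that $V^0$ is empty and $V^q=\bar V$. Writing $|\cdot|$ for length, the sequences $L-|U^i|$ and $|V^j|$ go from $0$ to $L$, stay in $[0,L]$, and change by at most one per step. Lemma~\ref{lem:climb} gives a sequence of $\cO(L^4)$ pairs with $|U^i|+|V^j|=L$. The concatenations $U^iV^j$ belong to $\cL$ and lead from $\bar U$ to $\bar V$.

Consecutive concatenations have the same length. So either they differ by at most two length-preserving edits, or one flat step is deleted and another is inserted. A length-preserving edit is an edge of $\cL$. In the second case we slide the flat step to its new position, interchanging it with one neighboring step at a time, and each nontrivial interchange is an edge of $\cL$. The whole path $U\to\bar U\to\bar V\to V$ has $\cO(L^5)$ edges.

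Now fix $R\in\cL$. If $R$ occurs while $U$ is being rotated, then $R$ is a rotation of $U$ with one flat step moved. There are $L^{\cO(1)}$ such $U$, and each has $\mu(U)\le\mu(R)/b_{\min}$. The same holds for $V$.

If $R$ occurs between $\bar U$ and $\bar V$, then it is within $\cO(1)$ edits of a concatenation $U'V'$ of reductions of $\bar U$ and $\bar V$. Given $R$ there are $L^{\cO(1)}$ choices of $(U',V')$, and each satisfies $\wt(U')\wt(V')\le b_{\min}^{-\cO(1)}\wt(R)$. Each $\bar U$ or $\bar V$ comes from at most $L$ loops, all of the same weight. By \eqref{eq:reinsert}, the pairs $(U,V)$ of this kind satisfy
\[
\sum\mu(U)\mu(V)\le(L/b_{\min})^{\cO(1)}\,\frac{\wt(R)}{Z_B^2}\le(L/b_{\min})^{\cO(1)}\mu(R).
\]
Draw $U$ and $V$ independently from $\mu$, and let $\cG$ be the event that both lie in $\cL_k$. A path visits $R$ at most $\cO(L^5)$ times, so Lemma~\ref{lem:paths} applies with $\ell\rho=(L/b_{\min})^{\cO(1)}$. The theorem follows from $\Var_\mu(G)=\frac12\bbE(G(U)-G(V))^2$ and $\Pr[\cG^c]\le2\mu(\cL\setminus\cL_k)$.
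\end{proof}

\subsection{Splicing worldlines}\label{sec:fibers}

In this section we prove Theorem~\ref{thm:fibers}, under the conditions
\begin{equation}\label{eq:mild}
L\ge\max\{n,4\}\text{ is even},\qquad\theta\ge1/L,\qquad\tau F\le1/2 .
\end{equation}
Call a configuration \emph{active} if every worldline flips at least once in steps $1,\dots,L/2$ and at least once in steps $L/2+1,\dots,L$. Thus $\eta$ is the probability of not being active. An \emph{exchange} swaps two worldlines on an arc of consecutive slices, which may be empty or the whole circle. It preserves the Hamming weight of every slice and changes $N$ by at most $4$.

\paragraph{The endpoints.}
Draw $X^\circ\sim\pi$ and restrict to the event $X^\circ\in\Omega_1$. Let $W$ be its profile. Obtain $X$ by applying an independent uniformly random permutation to the worldlines of $X^\circ$. Then draw $Y$ uniformly from the configurations in $\Omega_W$ with $Y_0=X_0$.

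Given $X^\circ$, the slice $X_0$ is uniform among strings of weight $W_0$. By symmetry every such string begins the same number of configurations in $\Omega_W$. So, given $W$, the configurations $X^\circ$ and $Y$ are independent and uniform on $\Omega_W$, and $(X,Y)$ is uniform on the pairs in $\Omega_W^2$ with $X_0=Y_0$. Let $\cG$ be the event that $X^\circ\in\Omega_1$ and both $X$ and $Y$ are active. Then
\begin{equation}\label{eq:Phi}
\Phi(g)\le\tfrac12\bbE\bigl[1_\cG\,(g(X^\circ)-g(Y))^2\bigr]+\eta .
\end{equation}
From now on we work on $\cG$.

\paragraph{Splices.}
We would like to overwrite $X$ by $Y$ from left to right. The difficulty is that $X_t$ and $Y_t$ may differ in many bits, and a seam with many flips has exponentially small weight. We repair the seam by pairing up the worldlines that disagree.

For $0\le t\le L$, let $\cP_t$ be the set of $j$ with $(X_{j,t},Y_{j,t})=(1,0)$, and let $\cQ_t$ be the set with $(X_{j,t},Y_{j,t})=(0,1)$. These sets have the same size, and are empty for $t=0$ and $t=L$. Let $M$ be a perfect matching between them, viewed as a set of unordered pairs, with each pair marked \emph{forward} or \emph{backward}. Forward marks are allowed when $t\le L/2$ and backward marks when $t\ge L/2$. The \emph{splice} $\hat X$ is obtained from
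\begin{equation}\label{eq:raw}
(Y_0,\dots,Y_{t-1},X_t,\dots,X_{L-1})
\end{equation}
by making one exchange for each pair $\{i,j\}\in M$.
\begin{itemize}
\item A forward pair is exchanged on slices $t,\dots,u-1$, where $u\in(t,L]$ is the first time with $X_{i,u}=X_{j,u}$.
\item A backward pair is exchanged on slices $u+1,\dots,t-1$, where $u\in[0,t)$ is the last time with $Y_{i,u}=Y_{j,u}$.
\end{itemize}
These times exist because $X$ and $Y$ are active and only one worldline flips at each step. The pairs are disjoint, so the exchanges commute.

Swapping a pair turns its values in $X_t$ into its values in $Y_t$, and has no effect at the time $u$. Hence each step $r\le t$ of $\hat X$ has as many flips as step $r$ of $Y$, and each step $r>t$ has as many as step $r$ of $X$. It follows that $\hat X\in\Omega_W$. Slice $0$ is never changed.

\paragraph{Choosing the matchings.}
Given $X$ and $Y$, we choose random matchings $M_0,\dots,M_L$ so that each $M_t$ is uniform and $|M_t\,\triangle\,M_{t+1}|\le3$. At each step either neither configuration flips, or each flips one bit in the same direction. So if $(\cP_t,\cQ_t)$ changes, it does so in one of three ways.
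\begin{itemize}
\item One element of one set is replaced by a new element. We make the same replacement in the matching.
\item Each set loses one element. We delete these two elements and, unless they were matched to each other, match their former partners. Every smaller matching has the same number of preimages under this map.
\item Each set gains one element. We choose a uniformly random preimage under the previous map.
\end{itemize}
Each rule preserves uniformity and adds or removes at most three pairs in total.

\paragraph{The path.}
The path from $X^\circ$ to $Y$ passes through the following $\cO(L)$ \emph{checkpoints}.
\begin{enumerate}
\item Write the random permutation as a product of at most $n$ transpositions, and apply them to $X^\circ$ one at a time. This ends at $X$.
\item For $t=0,\dots,L/2$, take the splice for $M_t$ with all pairs forward. This starts at $X$.
\item At $t=L/2$, change the marks to backward one at a time, ordering the pairs by their smaller element.
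\item For $t=L/2,\dots,L$, take the splice for $M_t$ with all pairs backward. This ends at $Y$.
\end{enumerate}
We pad phases 1 and 3 with repetitions so that each has $n$ checkpoints.

Consecutive checkpoints differ by at most three exchanges. This is clear in phases 1 and 3. In phase 2, the splices at $t$ and $t+1$ both equal $Y$ on slices $0,\dots,t$. On the later slices both are obtained from $X$ by exchanges on arcs starting at $t+1$, and a pair in $M_t\cap M_{t+1}$ uses the same arc in both. So it suffices to undo the exchanges for $M_t\setminus M_{t+1}$ and perform those for $M_{t+1}\setminus M_t$. In phase 4, both splices equal $X$ after slice $t$, and up to slice $t$ both are obtained from $Y$ by exchanges on arcs ending at $t$. The same argument applies.

\paragraph{Congestion.}
We claim that for each checkpoint and each $z\in\Omega$,
\begin{equation}\label{eq:checkpoint}
\Pr[\cG\text{ holds and the checkpoint equals }z]\le\pi(z).
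\end{equation}
In phase 1 this holds because the permutation is independent of $X^\circ$.

For the other phases fix $W$ and the checkpoint, so that $t$ is fixed and the marks are determined by $M=M_t$. Let $\hat Y$ be the splice made with the same marked pairs, but with the roles of $X$ and $Y$ reversed. The map $(X,Y,M)\mapsto(\hat X,\hat Y,M)$ is injective. Indeed, an exchange does not alter the set of slices on which its two worldlines agree, so the arcs can be read off from $\hat X$ and $M$. Undoing the exchanges recovers \eqref{eq:raw}, and doing the same for $\hat Y$ recovers the remaining slices of $X$ and $Y$.

Moreover $\hat X,\hat Y\in\Omega_W$ and $\hat X_0=\hat Y_0$. The slices $\hat X_t$ and $\hat Y_t$ differ exactly on $\cP_t\cup\cQ_t$, and each pair of $M$ has opposite values in $\hat X_t$. So $M$ is one of the $|\cP_t|!$ admissible matchings for $(\hat X,\hat Y)$, and the triples $(\hat X,\hat Y,M)$ and $(X,Y,M)$ are equally likely outcomes of our random choices. Injectivity now gives $\Pr[\cG,\ \hat X=z]\le\Pr[X=z]\le\pi(z)$, which is \eqref{eq:checkpoint}.

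Finally, we carry out each exchange slice by slice, using at most $2L$ single-bit changes. The full path has $\cO(L^2)$ edges. Any configuration $y$ on it is obtained from a checkpoint $z$ by at most three exchanges and one further bit change. Given $y$, there are $L^{\cO(1)}$ possibilities for $z$. Each has $N(y)\le N(z)+14$, and its Hamming weights differ from those of $y$ in at most one slice. Therefore $\pi(z)\le e^{\tau F}\theta^{-14}\pi(y)\le2L^{14}\pi(y)$. By \eqref{eq:checkpoint}, the expected number of visits to $y$ is at most $L^{\cO(1)}\pi(y)$. Lemma~\ref{lem:paths} and \eqref{eq:Phi} complete the proof of Theorem~\ref{thm:fibers}.\qed

\section{Efficient convergence of SQA for symmetric cost functions}\label{sec:main}

We now prove Theorem~\ref{thm:main}. Let $C_0$ be a sufficiently large absolute constant. Assume that $L$ is even and that
\begin{equation}\label{eq:params}
\beta\ge C_0\Bigl(\frac F{\gamma^2}+\frac n\Delta\Bigr)\ln L,\qquad\delta:=\frac{\beta^2F^2}L\le\frac1{C_0}.
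\end{equation}
In this section $c>0$ and the constants in $\cO(\cdot)$ are absolute and do not depend on $C_0$. Fix $s\le1-\gamma$. Then $\tau F\le\delta$ and $\tau\gamma/2\le\theta\le\tau$, so \eqref{eq:mild} holds. Note also that $\delta\ge1/L$.

\paragraph{Typical configurations.}
We first collect some estimates on the number of flips.

\begin{lemma}\label{lem:typical}
Under $\pi$ the following hold.
\begin{enumerate}
\item[(a)] $\Pr[N>2n\beta]\le(e/4)^{n\beta}$. This part requires only $\theta\le1/2$.
\item[(b)] $\pi(\Omega\setminus\Omega_1)\le2\delta$.
\item[(c)] $\eta\le2ne^{-c\beta\gamma^2/F}$, and $\Pr[N<3(n+1)\ln L]\le\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Comparing eigenvalues gives $0\preceq K_{2\theta}\preceq(1+\theta)^nK_\theta$. By monotonicity of eigenvalues,
\[
\bbE\,2^N=\frac{\tr(D^{1/2}K_{2\theta}D^{1/2})^L}{\tr T^L}\le(1+\theta)^{nL}\le e^{n\beta}.
\]
Now apply Markov's inequality.

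(b) The part of $K_\theta$ that flips two or more bits is $K'=K_\theta-\mathbb I-\theta\sum_j\sigma_j^x$, and $\|K'\|\le(1+\theta)^n-1-n\theta\le(n\theta)^2$. All eigenvalues of $T$ are at least $(1-\theta)^ne^{-\tau F}\ge1/2$. So a given step has two or more flips with probability
\[
\frac{\tr(D^{1/2}K'D^{1/2}\,T^{L-1})}{\tr T^L}\le(n\theta)^2\,\frac{\tr T^{L-1}}{\tr T^L}\le2(n\tau)^2 .
\]
A union bound over the steps gives $2n^2\beta^2/L\le2\delta$.

(c) Each half of the circle contains $\lfloor\beta F/2\rfloor$ disjoint blocks of $\ell=\lfloor1/(\tau F)\rfloor$ consecutive steps. Fix a worldline and a block, and condition on all bits except those of this worldline in the interior of the block. If its two endpoint values differ, then it flips in the block. If they agree, there are $\binom\ell2$ fillings with exactly two flips, each with weight at least $\theta^2e^{-\tau F\ell}\ge\theta^2/e$ times that of the constant filling. In either case it flips in the block with conditional probability at least $p=\Omega(\gamma^2/F^2)$.

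The conditioning determines the corresponding events for all other choices of worldline and block. So these events stochastically dominate independent trials with success probability $p$. This gives $\eta\le2n(1-p)^{\lfloor\beta F/2\rfloor}$. It also shows that $N$ dominates a binomial variable with mean $\Omega(n\beta\gamma^2/F)=\Omega(C_0n\ln L)$, and a Chernoff bound gives the last claim.
\end{proof}

\paragraph{The distribution of the profile.}
Let $A$ be the symmetric tridiagonal matrix with
\[
A(k,k)=e^{-\tau sf(k)},\qquad A(k,k+1)=\theta c_k\,e^{-\tau s(f(k)+f(k+1))/2}.
\]
Put $B=A/\|A\|$, and let $\mu$ be the corresponding distribution on loops. Since $\|A\|=1+\cO(\tau F)$, we may take $b_{\min}=1/(2L)$ in Theorem~\ref{thm:loops}. The profile does not have exactly the law $\mu$, because the trace defining $Z$ includes non-symmetric states. However, their contribution is nonnegative and small.

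\begin{lemma}\label{lem:profile}
There is $\kappa=1-\cO(\delta)$ such that $\pi(\Omega_W)\ge\kappa\,\mu(W)$ for every $W\in\cL$.
\end{lemma}
\begin{proof}
Let $\Sigma^+=\sum_j|1\rangle\langle0|_j$ and let $\Sigma^-$ be its adjoint. Then $|\Omega_W|$ is the trace, over strings of weight $W_0$, of the ordered product with a factor $\Sigma^+$ for each up step of $W$ and a factor $\Sigma^-$ for each down step.

We use the standard decomposition of $n$ qubits by total spin. For $0\le r\le n/2$, spin $n/2-r$ occurs with multiplicity $d_r=\binom nr-\binom n{r-1}\le n^r$. Each copy has one state at each level $r,\dots,n-r$, and the squared matrix element of $\Sigma^+$ from level $k$ to level $k+1$ is $(k+1-r)(n-k-r)=c_k^2-r(n+1-r)$. A loop crosses each edge equally often in both directions, so
\[
|\Omega_W|=\sum_{r:\ r\le W_t\le n-r\ \forall t}d_r\prod_{\text{up steps }k\to k+1}\bigl(c_k^2-r(n+1-r)\bigr)=(1+\xi_W)\prod_{\text{up steps }k\to k+1}c_k^2 ,
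\]
where $\xi_W\ge0$ accounts for the terms with $r\ge1$. Substituting in \eqref{eq:pi} gives
\[
\pi(\Omega_W)=\kappa\,(1+\xi_W)\,\mu(W),\qquad\kappa:=\tr A^L/Z .
\]
It remains to bound $\kappa$. Since $c_k^2\le(n+1)^2/4$, we have $r(n+1-r)/c_k^2\ge2r/(n+1)$. A loop with $N$ non-flat steps has $N/2$ up steps, so $\xi_W\le\sum_{r\ge1}n^re^{-rN/(n+1)}$. This is at most $1/L\le\delta$ when $N\ge3(n+1)\ln L$. Summing over such loops and using Lemma~\ref{lem:typical} gives $1-3\delta\le\kappa(1+\delta)$. Summing over all loops gives $\kappa\le1$.
\end{proof}

\paragraph{Consequences of the quantum gap.}
Comparing entries with \eqref{eq:Hsym}, and using $c_k\le F$ and $\beta\ge1/\Delta$, we have
\[
\|A-(\mathbb I-\tau H_{\rm sym})\|=\cO(\tau^2F^2)=\cO(\tau\delta/\beta)=\cO(\delta\tau\Delta).
\]
By Weyl's inequality, all eigenvalues of $B$ other than the top one lie in $[0,1-\tau\Delta/2]$. By the Davis--Kahan theorem, the top unit eigenvector $\phi$ of $B$ satisfies $\|\phi-\psi\|=\cO(\delta)$.

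Under $\mu$, the level $W_0$ has law $B^L(k,k)/\tr B^L$, which is within $ne^{-\beta\Delta/2}\le\delta$ of $(\phi_k^2)_k$ in total variation. By Lemma~\ref{lem:profile}, the law of $|x_0|$ under $\pi$ is therefore within $\cO(\delta)$ of $(\psi_k^2)_k$. Both $\Pi_s$ and the law of $x_0$ are uniform on each level, so
\begin{equation}\label{eq:marginal}
\text{the law of $x_0$ under $\pi_s$ is within $\cO(\delta)$ of $\Pi_s$.}
\end{equation}

Next choose a level $k$ with $\phi_k^2\ge1/(n+1)$. A unit vector that vanishes at $k$ has squared overlap at most $1-1/(n+1)$ with $\phi$. So the positive semidefinite matrix $B'$ obtained by deleting row and column $k$ of $B$ has norm at most $1-\tau\Delta/(2n+2)$. It follows that
\[
\mu(W\text{ avoids }k)=\frac{\tr(B')^L}{\tr B^L}\le ne^{-\beta\Delta/(2n+2)}\le\delta .
\]
A configuration whose profile has no flat step has $N=L>2n\beta$. By Lemmas~\ref{lem:typical}(a) and~\ref{lem:profile}, such loops have $\mu$-probability $\cO(\delta)$. Hence
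\begin{equation}\label{eq:common}
\mu(\cL\setminus\cL_k)=\cO(\delta).
\end{equation}

\paragraph{A weak Poincar\'e inequality for SQA.}
Let $g:\Omega\to[0,1]$, let $G(W)$ be its average over $\Omega_W$, and let $\bar G=\bbE_\mu G$. By Lemma~\ref{lem:profile},
\begin{equation}\label{eq:decompose}
\begin{split}
\Var_\pi(g)\le\bbE_\pi(g-\bar G)^2&\le\pi(\Omega\setminus\Omega_1)+\Phi(g)+\sum_W\pi(\Omega_W)\bigl(G(W)-\bar G\bigr)^2\\
&\le\Phi(g)+\Var_\mu(G)+(1-\kappa).
\end{split}
\end{equation}

To use Theorem~\ref{thm:loops} we must bound $\cD_\mu(G)$. Let $W$ and $W'$ be adjacent loops that differ at time $t$. Then $W_{t-1},W_{t+1}\in\{W_t,W'_t\}$. We define an injection $x\mapsto x'$ from $\Omega_W$ to $\Omega_{W'}$ that changes one bit.
\begin{itemize}
\item If $W_{t-1}\ne W_{t+1}$, then $x_t$ equals one of its two neighboring slices. We replace it by the other.
\item If $W_{t-1}=W_{t+1}$, name the loops so that $W_t=W_{t-1}$. Then $x_{t-1}=x_t=x_{t+1}$, and we change the first bit of $x_t$ whose change gives weight $W'_t$.
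\end{itemize}
In both cases $m_x:=\min\{\pi(x),\pi(x')\}\ge\pi(x)/(2L^2)$. Write $G(W)-G(W')$ as the sum of $G(W)-g(x)$, $g(x)-g(x')$ and $g(x')-G(W')$. Squaring, multiplying by $m_x$ and summing over $x\in\Omega_W$ gives
\[
\frac{\pi(\Omega_W)}{6L^2}\bigl(G(W)-G(W')\bigr)^2\le\pi(\Omega_W)\Var_W(g)+\sum_{x\in\Omega_W}m_x\bigl(g(x)-g(x')\bigr)^2+\pi(\Omega_{W'})\Var_{W'}(g).
\]
We have $\mu(W)\le2\pi(\Omega_W)$. Each loop has at most $2L$ neighbors, and each edge of $\Omega$ is used by at most one pair of loops. Summing over adjacent pairs therefore yields
\begin{equation}\label{eq:lift}
\cD_\mu(G)\le12L^2\bigl(2L\,\Phi(g)+\cD_\pi(g)\bigr).
\end{equation}

Combining \eqref{eq:common}--\eqref{eq:lift} with Theorems~\ref{thm:loops} and~\ref{thm:fibers}, we obtain
\[
\Var_\pi(g)\le L^{\cO(1)}\bigl(\cD_\pi(g)+\eta\bigr)+\cO(\delta).
\]
The exponent does not depend on $C_0$, while $\eta\le2nL^{-cC_0}$ by Lemma~\ref{lem:typical}(c). So the term containing $\eta$ is at most $1/L\le\delta$ once $C_0$ is large. By \eqref{eq:dirichlet}, both SQA chains satisfy
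\begin{equation}\label{eq:wpi}
\Var_{\pi_s}(g)\le L^{\cO(1)}\,\cE(g)+\cO(\delta)\qquad\text{for all }s\le1-\gamma\text{ and }g:\Omega\to[0,1].
\end{equation}

\paragraph{Adiabatic schedule.}
Let $s<s'$ be consecutive points of \eqref{eq:schedule}, with parameters $\theta>\theta'$. Then $s'-s\le1/(3\beta F)$, and concavity of $\tanh$ gives $\theta/\theta'\le(1-s)/(1-s')\le e^{1/(3\beta F)}$. Every unnormalized weight in \eqref{eq:pi} is nonincreasing in $s$, and hence so is $Z$. Therefore
\begin{equation}\label{eq:warmstart}
\frac{\pi_s(x)}{\pi_{s'}(x)}\le\Bigl(\frac\theta{\theta'}\Bigr)^{N(x)}e^{(s'-s)\beta F}\le e\qquad\text{whenever }N(x)\le2n\beta .
\end{equation}
By Lemma~\ref{lem:typical}(a), $\pi_s$ is a warm start for $\pi_{s'}$ in the sense of Lemma~\ref{lem:warm}.

\paragraph{Total run time.}
By \eqref{eq:wpi} and Lemma~\ref{lem:warm}, $L^{\cO(1)}$ updates take $\pi_{s_i}$ to within $\cO(\sqrt\delta)$ of $\pi_{s_{i+1}}$. Markov kernels do not increase total variation distance, so the errors of the $m$ stages add. Together with \eqref{eq:marginal}, this puts the output within
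\[
\cO(m\sqrt\delta)=\cO\bigl(\beta^2F^2\ln(1/\gamma)/\sqrt L\bigr)
\]
of $\Pi_{1-\gamma}$. Choose
\[
\beta=C_2\Bigl(\frac F{\gamma^2}+\frac n\Delta\Bigr)\ln\frac F{\gamma\Delta\epsilon},\qquad L=2\left\lceil\frac{C_1\beta^4F^4\ln^2(1/\gamma)}{\epsilon^2}\right\rceil .
\]
For a large constant $C_1$, the error is at most $\epsilon$ and $\delta\le1/C_0$. Since $\ln L=\cO\bigl(\ln(C_1C_2)+\ln\frac F{\gamma\Delta\epsilon}\bigr)$, the first condition in \eqref{eq:params} then holds for a large constant $C_2$. The total time is $mL^{\cO(1)}=\poly(n,F,\Delta^{-1},\gamma^{-1},\epsilon^{-1})$. With \eqref{eq:final}, this proves Theorem~\ref{thm:main}.\qed

\section{Cost functions with a barrier}\label{sec:barrier}

\paragraph{The quantum gap.}
We prove Theorem~\ref{thm:barrier}(i). A single-peaked ground state is known to imply a polynomial gap~\cite{JJ15,BBA26}. We extend that idea by bounding the depth of the valley that the barrier can create. We may assume $h>0$. Put
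\[
q:=\frac2a\sqrt{h/n},\qquad\Lambda:=(1+n^2q)(1+q)^{2w}.
\]
The hypothesis gives $\Lambda\le\poly(n)$. We claim that for $s<1$,
\begin{equation}\label{eq:valley}
\psi_k\ge\Lambda^{-1}\min\{\psi_j,\psi_l\}\qquad\text{whenever }j\le k\le l .
\end{equation}

Set $c_{-1}=c_n=0$ and $J_i:=c_i(\psi_{i+1}-\psi_i)$, with $J_{-1}=J_n=0$. The eigenvalue equation reads
\begin{equation}\label{eq:current}
\Gamma(J_i-J_{i-1})=\bigl(u(i)+sb(i)\bigr)\psi_i,\qquad u(i):=sv(i)-\Gamma(c_{i-1}+c_i)-E .
\end{equation}
The function $u$ is convex, because $c_i$ is concave on $[-1,n]$. At a local maximum $i$ of $\psi$ we have $J_i\le0\le J_{i-1}$, and so $u(i)\le0$.

To prove \eqref{eq:valley} we may suppose $\psi_k<\min\{\psi_j,\psi_l\}$. Let $j'$ and $l'$ maximize $\psi$ on $[0,k]$ and $[k,n]$ respectively. They are local maxima with $j'<k<l'$, so $u\le0$ on $[j',l']$ by convexity. On this interval \eqref{eq:current} gives $J_i\le J_{i-1}+b(i)\psi_i/\Gamma$. If the interval meets $I$, then $u\le0$ and $E\le s\min f$ imply $san\le\Gamma(n+1)$. In that case $\Gamma\ge a/4$, and hence $h/\Gamma\le anq^2$.

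Let $k'$ minimize $\psi$ on $[j',l']$. It is an interior point, so $J_{k'-1}\le0$. We follow $i$ from $k'$ to $l'$ and track $y_i:=\psi_i+J_{i-1}^+/(anq)$, where $J^+=\max\{J,0\}$. Until $i$ reaches $I$, the current $J$ stays nonpositive and $y_i\le\psi_{k'}$. For $i\in I$ we have $c_i\ge an$, so
\[
J_i^+\le J_{i-1}^++anq^2\psi_i,\qquad\psi_{i+1}\le\psi_i+\frac{J_i^+}{an},\qquad\text{and hence}\qquad y_{i+1}\le(1+q)^2y_i .
\]
After $I$ the current does not increase. Since $c_i\ge1$, the remaining growth of $\psi$ is at most $n^2q$ times the value of $y$ on leaving $I$. Thus $\psi_l\le\psi_{l'}\le\Lambda\psi_{k'}\le\Lambda\psi_k$, which proves \eqref{eq:valley}.

For $j\le k<l$, applying \eqref{eq:valley} at $k$ and $k+1$ gives $\psi_j^2\psi_l^2\le\Lambda^2\psi_k\psi_{k+1}(\psi_j^2+\psi_l^2)$. For any real $\varphi$, Cauchy--Schwarz then yields
\[
\Var_{\psi^2}(\varphi)=\sum_{j<l}\psi_j^2\psi_l^2(\varphi_l-\varphi_j)^2\le n^2\Lambda^2\sum_k\psi_k\psi_{k+1}(\varphi_{k+1}-\varphi_k)^2 .
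\]
On the other hand,
\[
\langle\psi\varphi,(H_{\rm sym}-E)\psi\varphi\rangle=\Gamma\sum_kc_k\psi_k\psi_{k+1}(\varphi_{k+1}-\varphi_k)^2 .
\]
Taking $\psi\varphi$ to be the first excited state shows that $\Delta(s)\ge(1-s)/(n\Lambda)^2$.\qed

\paragraph{Time spent on a small spike.}
We turn to Theorem~\ref{thm:barrier}(ii), and assume that $n$ is large. Take $F=2n$, $\gamma=1/n$, $\beta=\ln^2n$ and, as in~\cite{CH16}, $L=\Theta(n^2\beta^{3/2})$. Let $I$ be the support of the spike, and let $\tilde\pi$ be the distribution \eqref{eq:pi} for $f(k)=k$. Its worldlines are independent, and
\[
\pi=\frac{\tilde\pi\,e^{-S}}{\bbE_{\tilde\pi}e^{-S}},\qquad S(x):=\tau sn^\alpha\,\#\{t:|x_t|\in I\}.
\]
Following the strategy of~\cite{CH16}, we bound the moments of $S$. We show that for a constant $C$ and all $s<1$,
\begin{equation}\label{eq:moments}
\bbE_{\tilde\pi}S^r\le\bigl(C\beta n^{\alpha+\zeta-1/2}\bigr)^r\qquad\text{for integers }1\le r\le\lceil\beta\rceil .
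\end{equation}

The transfer matrix of one worldline is $T_1=\mathbb I-\tau(-\Gamma\sigma^x+s|1\rangle\langle1|)+\cO(\tau^2)$. Suppose first that $\Gamma\le1/10$. The one-qubit Hamiltonian has gap at least $s$, and its ground state has amplitude at most $\Gamma/s$ on $|1\rangle$. Hence
\begin{equation}\label{eq:onebit}
\Pr\nolimits_{\tilde\pi}[x_{j,t}=1]\le\bigl(\Gamma/s+\cO(\tau)\bigr)^2+e^{-\Omega(\beta)}\le1/8 .
\end{equation}
Hoeffding's inequality gives $\Pr_{\tilde\pi}[S>0]\le Le^{-\Omega(n)}$. Since $S\le\beta n^\alpha$, this implies \eqref{eq:moments}.

Now suppose $\Gamma>1/10$. For $1\le d\le1/\tau$, all entries of $T_1^d$ lie between $\Omega(\tau d)$ and $\cO(1)$. For larger $d$ we factor out $T_1^{\lfloor1/\tau\rfloor}$. So for every $d\ge1$, the ratio of any two entries in the same row or column of $T_1^d$ is $\Omega(\min\{1,\tau d\})$.

Condition on a nonempty set of at most $r$ slices. Let $t$ be another slice, at distances $d$ and $d'$ from the nearest conditioned slices on its two sides. The bits of $x_t$ are conditionally independent, and each has variance $\Omega(\min\{1,\tau d\}\min\{1,\tau d'\})$. A sum of independent bits with variance $\sigma^2$ takes any given value with probability $\cO(1/\sigma)$. So the conditional probability that $|x_t|\in I$ is at most
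\[
\cO(n^{\zeta-1/2})\,\bigl(1+(\tau d)^{-1/2}\bigr)\bigl(1+(\tau d')^{-1/2}\bigr).
\]
Between conditioned slices that are $\ell$ steps apart,
\[
\tau\sum_{d+d'=\ell}\bigl(1+(\tau d)^{-1/2}\bigr)\bigl(1+(\tau d')^{-1/2}\bigr)=\cO(1+\tau\ell).
\]
The conditioned slices themselves contribute at most $r\tau n^\alpha$ to $S$. Thus the conditional expectation of $S$ is $\cO((r+\beta)n^{\alpha+\zeta-1/2})$, whatever the values of those slices. In particular this bounds $\bbE_{\tilde\pi}S$. Expanding $r$ of the factors in $S^{r+1}$ as sums over slices, and conditioning on those slices, gives \eqref{eq:moments} by induction.

\paragraph{Run time for a small spike.}
Since $\alpha+\zeta<1/2$, \eqref{eq:moments} gives $\bbE_{\tilde\pi}S=o(1)$ and $\Pr_{\tilde\pi}[S>1]\le e^{-\beta}$. In particular $\pi\le2\tilde\pi$. Let $x^j$ be obtained from $x\sim\tilde\pi$ by resampling worldline $j$ under $\tilde\pi$. For $g:\Omega\to[0,1]$, the Efron--Stein inequality gives
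\[
\Var_\pi(g)\le2\Var_{\tilde\pi}(g)\le\sum_{j=1}^n\bbE\bigl(g(x)-g(x^j)\bigr)^2 .
\]
Suppose $S(x)\le1$ and $S(x^j)\le1$. Then $\pi(x)\ge\tilde\pi(x)/e$, and the heat-bath probability of the new worldline under $\pi$ is at least $1/e$ times its probability under $\tilde\pi$. Bounding the remaining terms by $1$, we find that the worldline chain satisfies
\[
\Var_\pi(g)\le2e^2n\,\cE(g)+2ne^{-\beta}.
\]
The warm start bound \eqref{eq:warmstart} and Lemma~\ref{lem:typical}(a) did not use \eqref{eq:params}, so Lemma~\ref{lem:warm} applies. With $\cO(n\beta)$ updates at each of the $m=\cO(n\beta\log n)$ stages, the final configuration is within $n^{-\omega(1)}$ of $\pi_{1-1/n}$. By \eqref{eq:onebit} and $\pi\le2\tilde\pi$, its slice $x_0$ is the all-zero string with probability $1-\cO(1/n)$. There are $\tilde\cO(n^2)$ updates in total, and each takes time $\cO(L)=\tilde\cO(n^2)$. This proves Theorem~\ref{thm:barrier}(ii).\qed

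\begin{thebibliography}{99}\small
\bibitem{Ber20} T.~Bergamaschi. Simulated quantum annealing is efficient on the spike Hamiltonian. arXiv:2011.15094, 2020.
\bibitem{BvD15} L.~T. Brady and W.~van Dam. Quantum Monte Carlo simulations of tunneling in quantum adiabatic optimization. \emph{Phys. Rev. A} 93:032304, 2016.
\bibitem{BvD16} L.~T. Brady and W.~van Dam. Spectral gap analysis for efficient tunneling in quantum adiabatic optimization. arXiv:1601.01720, 2016.
\bibitem{BBA26} A.~Braida, E.~Bermot and S.~Apers. Log-concavity and tunneling: adiabatic quantum optimization for convex functions (with a spike). arXiv:2606.23614, 2026.
\bibitem{Bra15} S.~Bravyi. Monte Carlo simulation of stoquastic Hamiltonians. \emph{Quantum Inf. Comput.} 15:1122, 2015.
\bibitem{BCMNS12} S.~Bravyi, L.~Caha, R.~Movassagh, D.~Nagaj and P.~W. Shor. Criticality without frustration for quantum spin-1 chains. \emph{Phys. Rev. Lett.} 109:207202, 2012.
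\bibitem{CD14} E.~Crosson and M.~Deng. Tunneling through high energy barriers in simulated quantum annealing. arXiv:1410.8484, 2014.
\bibitem{CH16} E.~Crosson and A.~W. Harrow. Simulated quantum annealing can be exponentially faster than classical simulated annealing. \emph{FOCS}, 2016. arXiv:1601.03030.
\bibitem{CH21} E.~Crosson and A.~W. Harrow. Rapid mixing of path integral Monte Carlo for 1D stoquastic Hamiltonians. \emph{Quantum} 5, 2021. arXiv:1812.02144.
\bibitem{DJM17} M.~Dyer, M.~Jerrum and H.~M\"uller. On the switch Markov chain for perfect matchings. arXiv:1501.07725, 2015.
\bibitem{FGG02} E.~Farhi, J.~Goldstone and S.~Gutmann. Quantum adiabatic evolution algorithms versus simulated annealing. arXiv:quant-ph/0201031, 2002.
\bibitem{FGGS00} E.~Farhi, J.~Goldstone, S.~Gutmann and M.~Sipser. Quantum computation by adiabatic evolution. arXiv:quant-ph/0001106, 2000.
\bibitem{FP22} A.~Frieze and W.~Pegden. Subexponential mixing for partition chains on grid-like graphs. arXiv:2206.00579, 2022.
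\bibitem{GHV21} A.~Gily\'en, M.~B. Hastings and U.~Vazirani. (Sub)exponential advantage of adiabatic quantum computation with no sign problem. \emph{STOC}, 2021.
\bibitem{GPY89} J.~E. Goodman, J.~Pach and C.~K. Yap. Mountain climbing, ladder moving, and the ring-width of a polygon. \emph{Amer. Math. Monthly} 96:494--510, 1989.
\bibitem{HF13} M.~B. Hastings and M.~H. Freedman. Obstructions to classically simulating the quantum adiabatic algorithm. arXiv:1302.5733, 2013.
\bibitem{HMRW25} B.~Huang, S.~Mohanty, A.~Rajaraman and D.~X. Wu. Weak Poincar\'e inequalities, simulated annealing, and sampling from spherical spin glasses. arXiv:2411.09075, 2024.
\bibitem{Isa16} S.~V. Isakov et al. Understanding quantum tunneling through quantum Monte Carlo simulations. \emph{Phys. Rev. Lett.} 117:180402, 2016.
\bibitem{JJ15} M.~Jarret and S.~P. Jordan. Adiabatic optimization without local minima. \emph{Quantum Inf. Comput.} 15, 2015.
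\bibitem{JS89} M.~Jerrum and A.~Sinclair. Approximating the permanent. \emph{SIAM J. Comput.} 18:1149--1178, 1989.
\bibitem{Jia17} Z.~Jiang et al. Scaling analysis and instantons for thermally assisted tunneling and quantum Monte Carlo simulations. \emph{Phys. Rev. A} 95:012322, 2017.
\bibitem{KN98} T.~Kadowaki and H.~Nishimori. Quantum annealing in the transverse Ising model. \emph{Phys. Rev. E} 58:5355, 1998.
\bibitem{KC15} L.~Kong and E.~Crosson. The performance of the quantum adiabatic algorithm on spike Hamiltonians. arXiv:1511.06991, 2015.
\bibitem{MR02} N.~Madras and D.~Randall. Markov chain decomposition for convergence rate analysis. \emph{Ann. Appl. Probab.} 12:581--606, 2002.
\bibitem{MAL16} S.~Muthukrishnan, T.~Albash and D.~A. Lidar. Tunneling and speedup in quantum optimization for permutation-symmetric problems. arXiv:1511.03910, 2015.
\bibitem{Rei04} B.~W. Reichardt. The quantum adiabatic optimization algorithm and local minima. \emph{STOC}, 2004.
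\bibitem{RW01} M.~R\"ockner and F.-Y. Wang. Weak Poincar\'e inequalities and $L^2$-convergence rates of Markov semigroups. \emph{J. Funct. Anal.} 185:564--603, 2001.
\bibitem{She26} J.~Shen et al. From quantum tunneling to classical optimization through instantons. arXiv:2610.06797, 2026.
\end{thebibliography}
\end{document}
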